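\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Zero}{\bar 0}
\newcommand{\pp}{\mathfrak p}
\newcommand{\hh}{\mathfrak h}
\newcommand{\sch}{\mathfrak s}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ii}{\mathfrak i}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\title[A Hook-Content Formula for Lower Order Terms]{A Hook-Content Formula for the Lower Order Terms in the Continuous and Discrete Moment Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dehaye expressed the coefficients of the conjectural $2k$-th moment polynomial of the Riemann zeta function as sums over pairs of partitions. His summands involve dimensions of skew shapes, and arithmetic constants defined by infinite series. We replace this by a sum over single partitions, in which every combinatorial factor is a product over boxes. We show that his series for the leading constant diverges for every integer $k\ge3$, and we give series that converge geometrically for every complex $k$.

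Assuming the Riemann Hypothesis and the ratios conjecture, we prove that the same arithmetic constants give all the lower order terms of $\sum_\rho|\zeta'(\rho)|^{2k}$, for every positive integer $k$: one only replaces a $k\times k$ square by a $(k+1)\times(k+1)$ square. The formula extends to unequal exponents, to shifts and derivatives, and to the symplectic and orthogonal symmetry types.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Keating and Snaith \cite{KS} predicted that the mean of $|\zeta(\frac12+\ii t)|^{2k}$ over $[0,T]$ is asymptotic to $a_k\,\G(k,k)(\log T)^{k^2}$, where
\[
a_k:=\prod_p\Big(1-\frac1p\Big)^{k^2}{}_2F_1\Big(k,k;1;\frac1p\Big),
\qquad
\G(m,n):=\frac{G(m+1)G(n+1)}{G(m+n+1)},
\]
and $G$ is the Barnes function. Conrey, Farmer, Keating, Rubinstein and Snaith (CFKRS) refined this as follows.

\begin{conj}[see \cite{CFKRS1}]\label{conj.pol}
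For each integer $k\ge1$, the polynomial $P_k(x)=\sum_Nc_N(k)x^{k^2-N}$ defined in Section~\ref{sec.recipe} satisfies
\[
\int_0^T\big|\zeta(\tfrac12+\ii t)\big|^{2k}dt=\int_0^TP_k\Big(\log\frac t{2\pi}\Big)dt+O(T^{1/2+\varepsilon}).
\]
\end{conj}

The definition of $P_k$ is implicit. In \cite{CFKRS2}, the same authors wrote $c_N(k)$ as a sum over pairs of partitions, meromorphic in $k$. It involves polynomials in $k$ that are found by interpolation or from determinants. In 2012, Dehaye \cite[Theorem~3]{Dehaye} used a lemma of Bump and Gamburd \cite{BG} to obtain
\begin{equation}\label{eqn.dehaye}
c_N(k)=\frac1{(k^2-N)!}\sum_{|\kappa|+|\lambda|=N}d_{\kappa\lambda}\dim(\lambda,S_k(\kappa)).
\end{equation}
Here $S_k(\kappa)$ is the complement of the conjugate of $\kappa$ in the $k\times k$ square, and $\dim$ counts standard skew tableaux. The $d_{\kappa\lambda}$ are built from series $W_{\mu\nu}=\sum_rV^r_{\mu\nu}F^{(r)}_{|\mu|+|\nu|}$ in the Taylor coefficients of the prime zeta function. Goulden, Huynh, Rishikesh and Rubinstein \cite{GHRR} carried the method of \cite{CFKRS2} over to symplectic and orthogonal families. Hiary and Rubinstein \cite{HR} studied $c_N(k)$ for large $k$.

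For sums over the nontrivial zeros $\rho$, Hughes, Keating and O'Connell \cite{HKO} conjectured that
\begin{equation}\label{eqn.hko}
\sum_{0<\Im\rho\le T}|\zeta'(\rho)|^{2k}\sim a_k\,\G(k+1,k+1)\frac T{2\pi}(\log T)^{(k+1)^2}.
\end{equation}
Conrey and Snaith \cite[Section~7]{CS} showed how to obtain the lower order terms for $k=1,2$ from the ratios conjecture \cite{CFZ}. Milinovich \cite{Mil} proved their formula for $k=1$ under the Riemann Hypothesis, and \cite{DHP} extends it to higher derivatives. Hughes and Pearce-Crump \cite{HP} applied the ratios conjecture to $\sum\zeta'(\rho)^k$, without absolute values. They found a shifted formula for all $k$ and expanded it fully for $k=1,2$.

\subsection{Motivation}
Equation~\eqref{eqn.dehaye} leaves three things to be desired. First, its combinatorial factors still have to be computed from determinants. Second, the series that define its arithmetic factors are only formal: $W_{\phi\phi}$, which enters every $d_{\kappa\lambda}$, diverges for each integer $k\ge3$. The equation remains correct if the $d_{\kappa\lambda}$ are read as Taylor coefficients of the Euler product, but the series cannot be used to compute them. Third, it covers only one moment problem. It says nothing about \eqref{eqn.hko}, and the symplectic and orthogonal cases are only announced in \cite{Dehaye}. We address all three points.

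\subsection{Statement of the main results}
The recipe of CFKRS sums over the ways of splitting a set of shifts into two parts. Each part determines the other, so one partition is enough to index the expansion. The problem then separates into a series of arithmetic constants and the choice of a rectangle. Changing the rectangle, while keeping the constants, turns an integral over $t$ into a sum over zeros.

For a partition $\lambda$ with contents $c(\square)$ and hook lengths $h(\square)$, set
\[
\Pi_\lambda(m,n):=\prod_{\square\in\lambda}\frac{(m+c(\square))(n-c(\square))}{h(\square)}.
\]

\begin{thm}\label{thm.main}
There are entire functions $e_\lambda(k,l)$ on $\mathbb C^2$, with $e_\phi(k,k)=a_k$ and $e_{\lambda^t}(k,l)=e_\lambda(l,k)$, such that for all integers $k\ge1$ and $N\ge0$,
\begin{equation}\label{eqn.main}
c_N(k)=\frac{G(k+1)^2}{G(2k+1)}\sum_{\lambda\vdash N}e_\lambda(k,k)\prod_{\square\in\lambda}\frac{k^2-c(\square)^2}{h(\square)}.
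\end{equation}
For any complex $k,l$, put $K=\max(1,|k|,|l|)$ and choose $Y>2K^2$. In terms of Schur functions $\sch_\lambda$ and power sums $\pp_\nu$, we have
\begin{equation}\label{eqn.series}
\sum_\lambda e_\lambda(k,l)\sch_\lambda=\prod_{p\le Y}L_p\cdot\exp\Big(\sum_\nu w_\nu\pp_\nu\Big),
\qquad w_\nu=\sum_{r\ge1}v^r_\nu F^{(r)}_{|\nu|,Y},
\end{equation}
with
\begin{itemize}
\item $L_p$ the local factor at $p$ (Equation~\eqref{eqn.L}, for the alphabets of Section~\ref{sec.ending});
\item $v^r_\nu$ polynomials in $\mathbb Q[k,l]$ (Equation~\eqref{eqn.v});
\item $F^{(r)}_{n,Y}$ the Taylor coefficients at $r$ of $\sum_{p>Y}p^{-s}$ (Section~\ref{sec.nt}).
\end{itemize}
These series converge geometrically: for $r\ge2$,
\begin{equation}\label{eqn.tail}
\sum_{\nu\vdash n}\big|v_\nu^rF^{(r)}_{n,Y}\big|\le Y^2(4r)^n\Big(\frac{2K^2}Y\Big)^r.
\end{equation}
A cutoff of order $k^2$ is necessary. If $k=l$ is a positive integer and some prime lies in $(Y,k^2/2-1)$, then $w_\phi$ diverges. In particular $W_{\phi\phi}$, which is $w_\phi$ for $Y=1$, diverges for every integer $k\ge3$.
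\end{thm}

The proof is in Section~\ref{sec.ending}, with the arithmetic part deferred to Section~\ref{sec.arith}. The next theorem uses the same functions $e_\lambda$. Its hypothesis is the case of the ratios conjecture with a single denominator. Zeros are counted with multiplicity.

\begin{thm}\label{thm.discrete}
Let $k,l\ge0$ be integers. Assume the Riemann Hypothesis, and assume Conjecture~\ref{conj.ratios} for $(k,l)$ with exponent $\theta$. Then
\[
\sum_{0<\Im\rho\le T}\zeta'(\rho)^k\,\overline{\zeta'(\rho)}^{\,l}
=\frac1{2\pi}\int_0^TQ_{k,l}\Big(\log\frac t{2\pi}\Big)dt+O(T^{\theta+\varepsilon}),
\]
where $Q_{k,l}$ is the polynomial
\begin{equation}\label{eqn.Q}
Q_{k,l}(x)=\G(k+1,l+1)\sum_\lambda e_\lambda(k,l)\,\Pi_\lambda(k+1,l+1)\,x^{(k+1)(l+1)-|\lambda|}.
\end{equation}
\end{thm}

The proof is in Section~\ref{sec.zeros}.

For symplectic and orthogonal families, the $k$-th moment polynomials of \cite{CFKRS1} have the following form, up to normalization of $x$:
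\[
P^{Sp}(x)=\lim_{\delta\to0}\sum_{\epsilon\in\{\pm1\}^k}\frac{e^{x\pp_1(\Z)/2}\Psi(\Z)}{\prod_{i\le j}(z_i+z_j)},
\qquad
P^{O}(x)=\lim_{\delta\to0}\sum_{\epsilon\in\{\pm1\}^k}\frac{e^{x\pp_1(\Z)/2}\Psi(\Z)}{\prod_{i<j}(z_i+z_j)}.
\]
Here $\Z=\{z_1,\dots,z_k\}$ with $z_i=\epsilon_i\delta_i$, and $\Psi$ is a series in the power sums that depends on the family. Set the even power sums in $\Psi$ to $0$, and write the result as $\sum e^*_\lambda\qq_\lambda$. The sum is over strict partitions, and the $\qq_\lambda$ are the rescaled Schur $Q$-functions of Section~\ref{sec.sym}.

\begin{thm}\label{thm.spo}
We have $P^{Sp}=U_k$ and $P^O=2^kU_{k-1}$, where
\begin{align*}
U_m(x)&:=\prod_{j=1}^m\frac{j!}{(2j)!}\sum_{\lambda\text{ strict}}e_\lambda^*\,\Pi^*_\lambda(m)\,x^{m(m+1)/2-|\lambda|},\\
\Pi_\lambda^*(m)&:=\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\ \prod_i\prod_{c=1}^{\lambda_i}\frac{(m+c)(m+1-c)}c .
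\end{align*}
For the family of quadratic Dirichlet $L$-functions, the $e^*_\lambda$ are entire functions of $k$.
\end{thm}

The proof is in Section~\ref{sec.spo}. We now compare these results with earlier work.
\begin{enumerate}
\item Equation~\eqref{eqn.main} needs no determinants and no interpolation. It has $e^{(\pi\sqrt{2/3}+o(1))\sqrt N}$ terms, against $e^{(2\pi/\sqrt3+o(1))\sqrt N}$ in \eqref{eqn.dehaye}. For $N=20$ these counts are $627$ and $24842$.
\item The sum in \eqref{eqn.main} is entire, so the continuation of $c_N(k)$ has no poles other than those of the Barnes quotient. The bound \eqref{eqn.tail} gives an explicit truncation error.
\item Theorem~\ref{thm.discrete} gives every lower order term for all $k$ and $l$. It contains the sums of \cite{CS} ($k=l\le2$) and \cite{HP} ($l=0$), and its coefficients continue to complex exponents. Theorem~\ref{thm.shifts} adds shifts, and hence higher derivatives, in both the continuous and the discrete setting.
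\item In \cite[Theorem~1.1]{GHRR} the sum runs over all partitions, and each weight is a sum of determinants. Theorem~\ref{thm.spo} needs only strict partitions, and each weight is a product.
\end{enumerate}

Several ingredients are classical. The elimination of one alphabet is the Whitney relation in the cohomology of a Grassmannian, and $Q$-functions play the corresponding role for isotropic Grassmannians \cite{Pragacz}. The product formula for a rectangle with a partition removed appears in \cite{StanleyRect}. Treating small primes separately is standard practice \cite{Cohen}. For random matrices, the passage from $k$ to $k+1$ is already in \cite{HKO}. What we add on this last point is that it holds to all orders in the presence of the primes, with unchanged arithmetic constants.

Theorems~\ref{thm.main} and~\ref{thm.spo} are unconditional statements about the conjectured polynomials. We do not prove the moment conjectures themselves, and at nonintegral exponents our coefficients are only predictions. Nor do we determine the size or sign of $c_N(k)$ uniformly for $N\le k^2$.

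\subsection{Structure of the paper}
Section~\ref{sec.ess} collects the background and Section~\ref{sec.recipe} states the output of the recipe. Section~\ref{sec.laplace} contains two combinatorial lemmas. Section~\ref{sec.ending} deduces the main formula, and Section~\ref{sec.arith} proves the convergence statements. Sections~\ref{sec.zeros} and~\ref{sec.spo} prove Theorems~\ref{thm.discrete} and~\ref{thm.spo}. Section~\ref{sec.cor} gives corollaries and checks.

\section{Some Essentials}\label{sec.ess}
The combinatorial facts quoted here can be found in \cite[Chapter~I and Section~III.8]{Mac} and \cite[Chapter~7]{EC2}.

\subsection{Essentials on partitions}
We write $\phi$ for the empty partition, $\lambda^t$ for the conjugate of $\lambda$, and $\ell(\lambda)$ for its length. The box in row $i$ and column $j$ has content $j-i$. Let $\dim(\kappa,\nu)$ be the number of ways to grow $\nu$ from $\kappa$ one box at a time. Put $\vol(\kappa,\nu):=\dim(\kappa,\nu)/(|\nu|-|\kappa|)!$ if $\kappa\subset\nu$, and $\vol(\kappa,\nu):=0$ otherwise. If both lengths are at most $m$, Aitken's formula reads
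\begin{equation}\label{eqn.aitken}
\vol(\kappa,\nu)=\det\Big[\frac1{(\nu_i-\kappa_j-i+j)!}\Big]_{i,j=1}^m,
\end{equation}
where $1/a!=0$ for $a<0$.

A partition is \emph{strict} if its nonzero parts are distinct. We define $\vol^*$ like $\vol$, but allow only strict partitions along the way. Schur's formula is
\begin{equation}\label{eqn.schur}
\vol^*(\phi,\lambda)=\prod_i\frac1{\lambda_i!}\prod_{i<j\le\ell(\lambda)}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\end{equation}

\subsection{Essentials on symmetric functions}\label{sec.sym}
Symmetric functions are formal series in the power sums $\pp_1,\pp_2,\dots$, with $\deg\pp_n=n$. The complete functions are given by $\sum\hh_uz^u=\exp(\sum\pp_jz^j/j)$. For the Hall product $\langle\,,\rangle$, the $\sch_\lambda$ are orthonormal and the $\pp_\nu$ are orthogonal. The Pieri rule gives
\begin{equation}\label{eqn.pieri}
e^{x\pp_1}\sch_\lambda=\sum_\nu\vol(\lambda,\nu)\,x^{|\nu|-|\lambda|}\sch_\nu.
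\end{equation}
By the dual Jacobi--Trudi identity, the polynomial
\[
b_{\lambda\kappa}(n):=\det\Big[\binom n{\lambda_i-\kappa_j-i+j}\Big]
\]
is the value of $\sch_{\lambda^t/\kappa^t}$ at $n$ ones. Here the matrix may have any size at least $\max(\ell(\lambda),\ell(\kappa))$. It vanishes unless $\kappa\subset\lambda$, and the hook-content formula gives
\begin{equation}\label{eqn.hc}
b_{\lambda\phi}(n)=\prod_{\square\in\lambda}\frac{n-c(\square)}{h(\square)}.
\end{equation}

For strict $\lambda$, let $\qq_\lambda$ be Schur's $Q$-function with each $\pp_n$ replaced by $\pp_n/2$. For example, $\qq_{(1)}=\pp_1$ and $\qq_{(2)}=\pp_1^2/2$. The $\qq_\lambda$ form a basis of $\mathbb C[\pp_1,\pp_3,\dots]$, which is dual to Schur's $P$-functions for the Hall product. Their Pieri rule is
\begin{equation}\label{eqn.qpieri}
e^{x\pp_1/2}\qq_\lambda=\sum_{\nu\text{ strict}}2^{\ell(\lambda)-\ell(\nu)}\vol^*(\lambda,\nu)\,x^{|\nu|-|\lambda|}\qq_\nu .
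\end{equation}
For the staircase $\sigma_m=(m,m-1,\dots,1)$, the $P$-function equals $\sch_{\sigma_m}$.

\subsection{Essentials on alphabets}
An \emph{alphabet} $\A$ is specified by its power sums $\pp_n(\A)$ for $n\ge0$. Its \emph{size} $|\A|:=\pp_0(\A)$ may be any complex number. It is \emph{concrete} if it comes from a finite set of variables $\{\alpha\}$, and \emph{generic} if the $\pp_n(\A)$ with $n\ge1$ are independent indeterminates. Sums, differences and multiples of alphabets are taken on the power sums. We write $\Zero=\{0\}$, so that adding a multiple of $\Zero$ changes only the size.

For a series $\varphi(s)=\sum\varphi_ns^n$, set
\[
\varphi[\A,\B]:=\sum_{i,j\ge0}\varphi_{i+j}\binom{i+j}i(-1)^j\pp_i(\A)\pp_j(\B).
\]
For a scalar $y$, define the alphabet $e^{y\A}$ by $\pp_j(e^{y\A}):=\sum_{n\ge0}(jy)^n\pp_n(\A)/n!$. For concrete alphabets, these two objects are $\sum_{\alpha,\beta}\varphi(\alpha-\beta)$ and $\{e^{y\alpha}\}$. In that case we also put $\Delta(\A;\B):=\prod_{\alpha,\beta}(\alpha-\beta)$.

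\subsection{Essentials in number theory}\label{sec.nt}
We write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$, and set
\[
g(s):=\log\big(s\zeta(1+s)\big)=\sum_{n\ge1}g_ns^n,\qquad\eta_p(s):=\log(1-p^{-1-s}).
\]
Thus $g_1$ is Euler's constant. The numbers $F^{(r)}_{n,Y}$ are defined, for small $s>0$, by
\[
\sum_nF^{(r)}_{n,Y}s^n=\sum_{p>Y}p^{-r-s}\quad(r\ge2),\qquad
\sum_nF^{(1)}_{n,Y}s^n=\log s+\sum_{p>Y}p^{-1-s}.
\]
The last function extends holomorphically to $s=0$, because the Euler product gives
\begin{equation}\label{eqn.F1}
\sum_nF^{(1)}_{n,Y}s^n=g(s)+\sum_{p\le Y}\eta_p(s)+\sum_{p>Y}\big(\eta_p(s)+p^{-1-s}\big).
\end{equation}

\section{The Output of the Recipe}\label{sec.recipe}
For two alphabets $\A$ and $\B$, define
\begin{gather}
L(q,y):=\sum_{u\ge0}\hh_u(e^{y\A})\hh_u(e^{-y\B})q^u,\qquad L_p:=L(1/p,-\log p),\label{eqn.L}\\
\Phi(\A;\B):=\exp\big(g[\A,\B]\big)\prod_pL_p\exp\big(\eta_p[\A,\B]\big).\label{eqn.Phi}
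\end{gather}

\begin{prop}\label{prop.entire}
For generic alphabets of sizes $k$ and $l$, the series $L_p$ and the product \eqref{eqn.Phi} converge coefficientwise, and the coefficients of $\Phi$ are entire in $(k,l)$. If $\A$ and $\B$ are concrete and $i,j\ge0$ are integers, then $\Phi(\A-i\Zero;\B-j\Zero)$ is the Taylor series of a function holomorphic near the origin, given by the same product.
\end{prop}

The proof is in Section~\ref{sec.arith}.

Let $\D$ be a set of $m+n$ variables, and let $f(\A;\B)$ be symmetric in the $m$ variables of $\A$ and in the $n$ variables of $\B$. Set
\[
I_{m,n}[f](\D):=\sum_{\substack{\A\sqcup\B=\D\\|\A|=m,\ |\B|=n}}\frac{f(\A;\B)}{\Delta(\A;\B)}.
\]
Multiplying by the Vandermonde determinant of $\D$ clears the denominators and gives an antisymmetric function, which is therefore divisible by that determinant. So $I_{m,n}$ preserves polynomials and holomorphic germs, and lowers degrees by $mn$. It acts term by term on formal series.

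For concrete alphabets, $\Phi/\Delta$ is the product of $\prod\zeta(1+\alpha-\beta)$ and the arithmetic factor of \cite{CFKRS1}. Let $|\D|=k+l$, $s=\frac12+\ii t$ and $x=\log\frac t{2\pi}$. The recipe predicts that the local mean of $\chi(s)^{-l}\prod_{\delta\in\D}\zeta(s+\delta)$ is the case $j=0$ of
\begin{equation}\label{eqn.M}
M^{(j)}_{k,l}(\D;x):=I_{k+j,l+j}\big[e^{-x\pp_1(\B)}\Phi(\A-j\Zero;\B-j\Zero)\big](\D+2j\Zero).
\end{equation}
In particular, $P_k(x)$ is $M^{(0)}_{k,k}$ with all shifts equal to $0$; see \cite[Lemma~1.1]{CFKRS2} or \cite[Section~3]{Dehaye}.

The ratios conjecture treats a factor in the denominator as a subtracted letter. For a set $\E$ of $k+l+1$ shifts, put
\begin{align*}
R^+(\E;x)&:=I_{k+1,l}\big[e^{-x\pp_1(\B)}\Phi(\A-\Zero;\B)\,\Delta(\Zero;\B)\big](\E),\\
R^-(\E;x)&:=I_{k,l+1}\big[e^{-x\pp_1(\B)}\Phi(\A;\B-\Zero)\,\Delta(\A;\Zero)\big](\E).
\end{align*}
We need only the following case, in which the shifts are measured from the argument of the denominator.

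\begin{conj}[see \cite{CFZ}]\label{conj.ratios}
There is $\theta\in(0,1)$ with the following property. Let $s_\pm=\frac12\pm\frac1{\log T}+\ii t$. Uniformly for $T\le T_1\le T_2\le3T$ and for shifts of modulus at most $1/\log T$,
\[
\int_{T_1}^{T_2}\chi(s_\pm)^{-l}\,\frac{\prod_{\xi\in\E}\zeta(s_\pm+\xi)}{\zeta(s_\pm)}\,dt
=\int_{T_1}^{T_2}R^\pm\Big(\E;\log\frac t{2\pi}\Big)dt+O(T^\theta).
\]
\end{conj}

\section{Laplace Expansions and Rectangles}\label{sec.laplace}
In this section $m,n\ge0$ are integers, so that $\G(m,n)=\prod_{i=0}^{m-1}i!/(i+n)!$. The first lemma is a special case of the Bump--Gamburd lemma \cite{BG,Dehaye}.

\begin{lemma}\label{lem.laplace}
If $\nu=(n^m)+\mu$ for a partition $\mu$ with $\ell(\mu)\le m$, then $I_{m,n}[\sch_\nu(\A)]=\sch_\mu(\D)$. For all other $\nu$, we have $I_{m,n}[\sch_\nu(\A)]=0$.
\end{lemma}

\begin{proof}
We may assume $\ell(\nu)\le m$, since otherwise $\sch_\nu(\A)=0$. Take the alternant in $\D$ with exponents $(\nu_1+m-1,\dots,\nu_m,n-1,\dots,0)$ and expand it along its first $m$ columns. After division by the Vandermonde determinant of $\D$, this gives $I_{m,n}[\sch_\nu(\A)]$. If $\nu_m<n$, two columns agree. Otherwise the quotient is the bialternant formula for $\sch_\mu(\D)$.
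\end{proof}

Next, define the meromorphic function of $(m,n)$
\begin{equation}\label{eqn.Omega}
\Omega_{\lambda\mu}(m,n):=\G(m,n)\prod_{\square\in\mu}\frac{m+c(\square)}{m+n+c(\square)}
\sum_{\kappa\subset\lambda\cap\mu}\vol(\kappa,\mu)\,b_{\lambda\kappa}(n)\prod_{\square\in\lambda/\kappa}(m+c(\square)).
\end{equation}
By \eqref{eqn.hc}, we have
\begin{equation}\label{eqn.Omega0}
\Omega_{\lambda\phi}(m,n)=\G(m,n)\,\Pi_\lambda(m,n).
\end{equation}

\begin{lemma}\label{lem.rect}
For every partition $\lambda$,
\[
I_{m,n}\big[e^{x\pp_1(\A)}\sch_\lambda(\A)\big]=\sum_{\ell(\mu)\le m+n}\Omega_{\lambda\mu}(m,n)\,x^{mn+|\mu|-|\lambda|}\sch_\mu(\D).
\]
\end{lemma}

\begin{proof}
The box in position $(m+1,1)$ has content $-m$. Hence $\Omega_{\lambda\mu}=0$ if $m<\ell(\mu)\le m+n$, and also if $\ell(\mu)\le m<\ell(\lambda)$. We may therefore assume that both lengths are at most $m$. By \eqref{eqn.pieri} and Lemma~\ref{lem.laplace}, it remains to show that $\vol(\lambda,(n^m)+\mu)=\Omega_{\lambda\mu}(m,n)$.

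For integers $a,b\ge0$, the Vandermonde convolution $\binom{a+n}b=\sum_d\binom ad\binom n{b-d}$ can be written
\[
\frac1{(a+n-b)!}=\frac{a!\,b!}{(a+n)!}\sum_{d\ge0}\frac1{(a-d)!}\,\frac1{d!}\binom n{b-d}.
\]
Write $\hat\lambda_i=\lambda_i+m-i$, and likewise for $\mu$ and $\kappa$. Insert this identity into \eqref{eqn.aitken} with $a=\hat\mu_i$ and $b=\hat\lambda_j$. The Cauchy--Binet formula gives
\[
\vol(\lambda,(n^m)+\mu)=\prod_{i=1}^m\frac{\hat\mu_i!}{(\hat\mu_i+n)!}\sum_{\ell(\kappa)\le m}\vol(\kappa,\mu)\,b_{\lambda\kappa}(n)\prod_{i=1}^m\frac{\hat\lambda_i!}{\hat\kappa_i!}.
\]
Finally, $\prod_i(\hat\nu_i+a)!=\prod_i(m-i+a)!\prod_{\square\in\nu}(m+a+c(\square))$ whenever $\ell(\nu)\le m$ and $a\ge0$. Applying this to the four products of factorials gives \eqref{eqn.Omega}.
\end{proof}

\section{Ending the Recipe with One Alphabet}\label{sec.ending}
Let $\A$ be generic of size $k$, and let $\D$ have size $k+l$. Define the coefficients $e_\lambda$ by
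\begin{equation}\label{eqn.e}
\Phi(\A;\D-\A)=:\sum_\lambda e_\lambda(k,l;\D)\,\sch_\lambda(\A).
\end{equation}
By Proposition~\ref{prop.entire}, $e_\lambda(k,l;\D)$ is a series in the $\pp_n(\D)$ with $n\ge1$, whose coefficients are entire in $(k,l)$. We let $e_\lambda(k,l)$ be its constant term.

\begin{thm}\label{thm.shifts}
Let $j,k,l\ge0$ be integers, and put $m=k+j$ and $n=l+j$. Then
\[
M^{(j)}_{k,l}(\D;x)=e^{-x\pp_1(\D)}\sum_\lambda\sum_{\ell(\mu)\le k+l}e_\lambda(k,l;\D)\,\Omega_{\lambda\mu}(m,n)\,x^{mn+|\mu|-|\lambda|}\sch_\mu(\D).
\]
When all the shifts are $0$, this equals $\G(m,n)\sum_\lambda e_\lambda(k,l)\,\Pi_\lambda(m,n)\,x^{mn-|\lambda|}$.
\end{thm}

\begin{proof}
Let $\D'$ consist of $\D$ and $2j$ further variables, and let $\A\sqcup\B=\D'$ with $|\A|=m$. The alphabets $\A-j\Zero$ and $\B-j\Zero$ have sizes $k$ and $l$. For $i\ge1$, their power sums are $\pp_i(\A)$ and $\pp_i(\D')-\pp_i(\A)$. Hence \eqref{eqn.e} gives
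\[
e^{-x\pp_1(\B)}\Phi(\A-j\Zero;\B-j\Zero)=\sum_\lambda e^{-x\pp_1(\D')}e_\lambda(k,l;\D')\cdot e^{x\pp_1(\A)}\sch_\lambda(\A).
\]
The factors that depend only on $\D'$ are the same for every splitting, so they come out of $I_{m,n}$. Apply Lemma~\ref{lem.rect} and set the extra variables to $0$. This proves the first statement. If all shifts vanish, only $\mu=\phi$ contributes, and we use \eqref{eqn.Omega0}.
\end{proof}

The Taylor coefficients in $\D$ are the predicted joint moments of the derivatives of $\zeta$. Theorem~\ref{thm.shifts} expresses each of their lower order terms as a finite sum, meromorphic in $(k,l)$.

To compute $e_\lambda(k,l)$, we take $\A$ generic of size $k$ and $\B=(k+l)\Zero-\A$. We abbreviate $\pp_n(\A)$ to $\pp_n$, so that
\begin{equation}\label{eqn.ab}
\pp_j(e^{y\A})=k+\sum_{n\ge1}\frac{(jy)^n}{n!}\pp_n,\qquad
\pp_j(e^{-y\B})=l-\sum_{n\ge1}\frac{(-jy)^n}{n!}\pp_n.
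\end{equation}
For these alphabets, define $v^r_\nu\in\mathbb Q[k,l]$ by the formal identity
\begin{equation}\label{eqn.v}
\log L(q,y)=:\sum_{r\ge1}\sum_\nu v_\nu^r\,\pp_\nu\frac{y^{|\nu|}}{|\nu|!}q^r.
\end{equation}

\begin{prop}\label{prop.series}
If $Y>2K^2$, then \eqref{eqn.series} and \eqref{eqn.tail} hold. If $k=l$ is a positive integer and some prime lies in $(Y,k^2/2-1)$, then $|v_\phi^rF^{(r)}_{0,Y}|\to\infty$ as $r\to\infty$.
\end{prop}

The proof is in the next section.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Equation~\eqref{eqn.main} is Theorem~\ref{thm.shifts} with $j=0$ and $l=k$. The involution $\pp_n\mapsto(-1)^{n-1}\pp_n$ sends $\sch_\lambda$ to $\sch_{\lambda^t}$. Combined with the exchange of $k$ and $l$, it swaps the two expressions in \eqref{eqn.ab}. It therefore fixes $L(q,y)$. It also fixes every $\varphi[\A,\B]$, since
\begin{equation}\label{eqn.bracket}
\sum_n(s^n)[\A,\B]\frac{y^n}{n!}=\pp_1(e^{y\A})\,\pp_1(e^{-y\B}).
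\end{equation}
Thus $e_{\lambda^t}(k,l)=e_\lambda(l,k)$. The constant terms of $L_p$ and $\exp(\eta_p[\A,\B])$ are ${}_2F_1(k,l;1;1/p)$ and $(1-1/p)^{kl}$, so $e_\phi(k,k)=a_k$. The statements on convergence are Proposition~\ref{prop.series}. For the last one, note that $V^r_{\phi\phi}$ in \cite{Dehaye} and $v^r_\phi$ are both the coefficient of $q^r$ in $\log{}_2F_1(k,k;1;q)$, and that $2<k^2/2-1$ for $k\ge3$.
\end{proof}

\section{Explicit Expansion of the Arithmetic Factor}\label{sec.arith}

\begin{proof}[Proof of Proposition~\ref{prop.entire}]
Fix $N$ and work modulo terms of degree greater than $N$. This is a finite-dimensional commutative algebra, which we equip with a submultiplicative norm. All estimates below are locally uniform in $(k,l)$.

We have $\|\pp_j(e^{\A})\|\ll j^N$, so $\sum_u\hh_u(e^\A)z^u$ is holomorphic for $|z|<1$ and $k\in\mathbb C$. The same holds for $e^{-\B}$. By Cauchy's estimates, $L(q,1)$ is holomorphic for $|q|<1$ and $(k,l)\in\mathbb C^2$. So is
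\[
L(q,1)\exp\Big(-\sum_{j\ge1}\pp_j(e^\A)\pp_j(e^{-\B})\frac{q^j}j\Big),
\]
and this function is $1+O(q^2)$ because $\hh_1=\pp_1$. The factor at $p$ in \eqref{eqn.Phi} is obtained from it by putting $q=1/p$ and multiplying the part of degree $n$ by $(-\log p)^n$. That factor is therefore $1+O((\log p)^N/p^2)$, and the product converges locally uniformly.

In the concrete case, the generating series of the $\hh_u$ at $p$ are
\[
(1-z)^i\prod_\alpha(1-zp^{-\alpha})^{-1}\quad\text{and}\quad(1-z)^j\prod_\beta(1-zp^{\beta})^{-1}.
\]
If all variables have modulus at most $1/10$, the coefficients of $z^u$ are $O((u+1)^Cp^{u/10})$, with $C$ independent of $p$. The same cancellation shows that the factor at $p$ is holomorphic and equal to $1+O(p^{-8/5})$. The product converges uniformly, so its Taylor series is the coefficientwise limit considered above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.series}]
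\textbf{The bound.} We use the submultiplicative norm $\|\sum t_\nu\pp_\nu\|=\sum|t_\nu|$. Say that a series in $q$ and $y$ is \emph{majorized} by a numerical series if the norms of its coefficients are at most the coefficients of the latter.

Both expressions in \eqref{eqn.ab} are majorized by $Ke^{jy}$. Since $\hh_u$ has positive coefficients in the power sums, $\hh_u(e^{y\A})$ and $\hh_u(e^{-y\B})$ are majorized by $\binom{K+u-1}ue^{uy}$, and hence by $K^ue^{uy}$. Put $z=K^2e^{2y}q$. Then $L-1$ is majorized by $z/(1-z)$. So $\log L$ is majorized by $\log\frac{1-z}{1-2z}$, and hence by $\sum_{r\ge1}(2z)^r$. This gives
\begin{equation}\label{eqn.vbound}
\sum_{\nu\vdash n}|v_\nu^r|\le(2K^2)^r(2r)^n.
\end{equation}
Next, $(\log p)^n/n!\le2^np^{1/2}$ and $\sum_pp^{-3/2}\le\log\zeta(3/2)<1$. For $r\ge2$ it follows that
\[
\big|F^{(r)}_{n,Y}\big|=\sum_{p>Y}\frac{(\log p)^n}{n!\,p^r}\le2^nY^{2-r}.
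\]
Multiplying the two bounds proves \eqref{eqn.tail}.

\textbf{The identity.} By \eqref{eqn.vbound}, the series \eqref{eqn.v} converges in each degree for $|q|<1/(2K^2)$. So for $p>Y$, its value at $(q,y)=(1/p,-\log p)$ is a logarithm of $L_p$. The terms with $r\ge2$ can be summed over $p>Y$, absolutely by the bounds just proved. They give $\sum_\nu\sum_{r\ge2}v^r_\nu F^{(r)}_{|\nu|,Y}\pp_\nu$.

By \eqref{eqn.bracket}, the term with $r=1$ is $(p^{-1-s})[\A,\B]$. We combine these terms with the $g[\A,\B]$ and $\eta_p[\A,\B]$ in \eqref{eqn.Phi}. By \eqref{eqn.F1}, the total is $\sum_nF^{(1)}_{n,Y}\,(s^n)[\A,\B]$. Since $(s^n)[\A,\B]=\sum_{\nu\vdash n}v^1_\nu\pp_\nu$, we obtain \eqref{eqn.series}.

\textbf{Divergence.} The hypothesis forces $k\ge3$. Euler's transformation gives
\[
{}_2F_1(k,k;1;q)=(1-q)^{1-2k}\sum_{j=0}^{k-1}\binom{k-1}j^2q^j=:(1-q)^{1-2k}\prod_{i=1}^{k-1}(1+t_iq).
\]
The sum over $j$ is $(1-q)^{k-1}$ times the Legendre polynomial of degree $k-1$ at $\frac{1+q}{1-q}$. The zeros of the Legendre polynomial lie in $(-1,1)$, so all $t_i$ are positive. The coefficients of $q$ and $q^2$ then give
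\[
\max_it_i\ge\frac{\sum t_i^2}{\sum t_i}=\frac{(k-1)^4-2\binom{k-1}2^2}{(k-1)^2}=\frac{k^2}2-1.
\]
Since $rv^r_\phi=2k-1-\sum_i(-t_i)^r$, we get $r|v^r_\phi|\ge(k^2/2-1)^r-2k$. If $p$ is a prime in $(Y,k^2/2-1)$, then $F^{(r)}_{0,Y}\ge p^{-r}$ for $r\ge2$. The product of these two lower bounds, divided by $r$, tends to infinity.
\end{proof}

\section{Proof of Theorem~\ref{thm.discrete}}\label{sec.zeros}
As in \cite{CS}, we write the sum over zeros as the difference of two integrals, one on each side of the critical line. The new point is that the two main terms combine into a single sum for a larger rectangle.

\begin{lemma}\label{lem.jump}
If $|\E|=k+l+1$, then
\begin{multline*}
R^+(\E;x)-R^-(\E;x)\\
=(-1)^l\prod_{\xi\in\E}\xi\cdot I_{k+1,l+1}\big[e^{-x\pp_1(\B)}\Phi(\A-\Zero;\B-\Zero)\big](\E+\Zero).
\end{multline*}
\end{lemma}

\begin{proof}
By continuity, we may assume that the shifts are distinct and nonzero. We sort the splittings of $\E+\Zero$ according to the part that contains the letter $0$.

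A splitting $(\A,\B+\Zero)$, with $|\A|=k+1$ and $|\B|=l$, contributes to $I_{k+1,l+1}$ the term
\[
\frac{e^{-x\pp_1(\B)}\Phi(\A-\Zero;\B)}{\Delta(\A;\B)\prod_\alpha\alpha}.
\]
Since $(-1)^l\prod\xi/\prod\alpha=\Delta(\Zero;\B)$, these splittings give $R^+$. A splitting $(\A+\Zero,\B)$, with $|\A|=k$ and $|\B|=l+1$, contributes
\[
\frac{e^{-x\pp_1(\B)}\Phi(\A;\B-\Zero)}{\Delta(\A;\B)\prod_\beta(-\beta)}.
\]
Since $(-1)^l\prod\xi/\prod(-\beta)=-\Delta(\A;\Zero)$, these splittings give $-R^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.discrete}]
Let $\D$ consist of $k+l$ shifts of modulus at most $1/\log T$, and put $f(s)=\chi(s)^{-l}\prod_\delta\zeta(s+\delta)$. We use three standard facts \cite[Chapters~9 and~14]{Tit}.
\begin{itemize}
\item On the Riemann Hypothesis, $f(s)\ll T^\varepsilon$ for $|\Re s-\frac12|\le1/\log T$ and $T\le\Im s\le3T$.
\item There are $O(\log T)$ zeros in each unit interval of such heights.
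\item There are heights $T_1\in[T,T+1]$ and $T_2\in[2T,2T+1]$ at which $\zeta'/\zeta\ll(\log T)^2$ across the critical strip.
\end{itemize}
The residue theorem then gives
\[
\sum_{T<\Im\rho\le2T}f(\rho)=\frac1{2\pi}\int_{T_1}^{T_2}\Big(f\frac{\zeta'}\zeta(s_+)-f\frac{\zeta'}\zeta(s_-)\Big)dt+O(T^\varepsilon).
\]
The function $f\zeta'/\zeta$ is the derivative at $u=0$ of the integrand in Conjecture~\ref{conj.ratios}, with $\E=\D+\{u\}$. By Cauchy's estimate on $|u|=1/\log T$, we may differentiate that conjecture at the cost of a factor $\log T$ in the error. The right side of Lemma~\ref{lem.jump} contains the factor $u$, so its derivative at $u=0$ can be read off from \eqref{eqn.M}. We obtain
\begin{equation}\label{eqn.shiftedzeros}
\sum_{T<\Im\rho\le2T}f(\rho)=\frac{(-1)^l}{2\pi}\prod_\delta\delta\int_{T_1}^{T_2}M^{(1)}_{k,l}\Big(\D;\log\frac t{2\pi}\Big)dt+O(T^{\theta+\varepsilon}).
\end{equation}

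Now differentiate once in each $\delta$ at $0$, again using Cauchy's estimate. On the right, $\prod\delta\cdot M^{(1)}_{k,l}$ becomes $Q_{k,l}$, by Theorem~\ref{thm.shifts}. On the left, $f(\rho)$ becomes $\chi(\rho)^{-l}\zeta'(\rho)^{k+l}$. The functional equation gives $\zeta'(\rho)=-\chi(\rho)\zeta'(1-\rho)$, and $1-\rho=\bar\rho$. So this equals $(-1)^l\zeta'(\rho)^k\,\overline{\zeta'(\rho)}^{\,l}$, and the signs cancel. Since $Q_{k,l}$ is a polynomial, replacing $[T_1,T_2]$ by $[T,2T]$ costs $O(T^\varepsilon)$. Summing over dyadic intervals completes the proof.
\end{proof}

Taking more derivatives in \eqref{eqn.shiftedzeros} gives the discrete moments of higher derivatives in the same way.

\section{Proof of Theorem~\ref{thm.spo}}\label{sec.spo}
Here the rectangle is replaced by a staircase.

\begin{lemma}\label{lem.stair}
For every symmetric function $f$,
\[
\lim_{\delta\to0}\sum_\epsilon\frac{f(\Z)}{\prod_{i\le j}(z_i+z_j)}=\langle f,\sch_{\sigma_k}\rangle,\qquad
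\lim_{\delta\to0}\sum_\epsilon\frac{f(\Z)}{\prod_{i<j}(z_i+z_j)}=2^k\langle f,\sch_{\sigma_{k-1}}\rangle.
\]
\end{lemma}

\begin{proof}
It suffices to take $f=\sch_\nu$ with $\ell(\nu)\le k$. Put $n_j=\nu_j+k-j$. Then
\[
\frac{\sch_\nu(\Z)}{\prod_{i<j}(z_i+z_j)}=\frac{\det[z_i^{n_j}]}{\prod_{i<j}(\delta_i^2-\delta_j^2)}.
\]
By multilinearity in the rows, the sum of the numerators over $\epsilon$ is $2^k\det[\delta_i^{n_j}]$ if all $n_j$ are even, and $0$ otherwise. In the first case the quotient is $2^k$ times a Schur polynomial in the $\delta_i^2$. This polynomial vanishes at the origin unless $n_j=2(k-j)$ for all $j$, that is, unless $\nu=\sigma_{k-1}$, and then it equals $1$.

For the first identity we also divide by $\prod2z_i$. Now all $n_j$ must be odd. The limit is $1$ if $n_j=2(k-j)+1$ for all $j$, that is, if $\nu=\sigma_k$, and it is $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.spo}]
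By Lemma~\ref{lem.stair}, we must show that $\langle e^{x\pp_1/2}\Psi,\sch_{\sigma_m}\rangle=U_m(x)$. Since $\sch_{\sigma_m}$ is a $P$-function, it involves only odd power sums. We may therefore replace $\Psi$ by $\sum e^*_\lambda\qq_\lambda$. By \eqref{eqn.qpieri} and duality,
\begin{equation}\label{eqn.qpair}
\langle e^{x\pp_1/2}\qq_\lambda,\sch_{\sigma_m}\rangle=2^{\ell(\lambda)-m}\vol^*(\lambda,\sigma_m)\,x^{m(m+1)/2-|\lambda|}.
\end{equation}
If $\lambda_1>m$, this vanishes, and so does $\Pi^*_\lambda(m)$.

Otherwise, regard $\lambda$ as a subset of $\{1,\dots,m\}$, with complement $\lambda^c$. Adding a box to $\lambda$ either replaces some $a$ by $a+1$, or inserts $1$. Each of these moves removes a box from $\lambda^c$. Hence $\vol^*(\lambda,\sigma_m)=\vol^*(\phi,\lambda^c)$. By \eqref{eqn.schur},
\[
\frac{\vol^*(\phi,\lambda^c)}{\vol^*(\phi,\sigma_m)}
=\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\ \prod_{a\in\lambda}\Big(a!\prod_{\substack{1\le b\le m\\b\ne a}}\frac{a+b}{|a-b|}\Big).
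\]
The factor indexed by $a$ equals $\frac{(m+a)!}{2\,a!\,(m-a)!}$, so the ratio is $2^{-\ell(\lambda)}\Pi_\lambda^*(m)$. Equation~\eqref{eqn.schur} also gives $\vol^*(\phi,\sigma_m)=2^m\prod_{j=1}^mj!/(2j)!$. Substituting into \eqref{eqn.qpair} yields $U_m$.

For quadratic characters, $\Psi$ is given by \cite[Section~1.1]{GHRR}:
\[
\Psi=\prod_iX(\tfrac12+z_i)^{-1/2}\prod_{i\le j}e^{g(z_i+z_j)}
\prod_p\bigg(\frac{p^{-1}+\sum_{u\ge0}\hh_{2u}(p^{-\Z})p^{-u}}{1+p^{-1}}\prod_{i\le j}e^{\eta_p(z_i+z_j)}\bigg),
\]
where the gamma factor $X$ is holomorphic at $\frac12$ and $X(\frac12)=1$. The identity
\[
2\sum_{i\le j}\varphi(z_i+z_j)=\sum_{i,j}\varphi(z_i+z_j)+\sum_i\varphi(2z_i)
\]
expresses every factor in power sums, and so defines $\Psi$ for a generic alphabet of complex size $k$. With $\log p$ held fixed, the factor at $p$ is holomorphic in $q=1/p$ for $|q|<1$. Its coefficient of $q$ is $(1+\hh_2)-1-\hh_2=0$. The proof of Proposition~\ref{prop.entire} now applies, and shows that the coefficients are entire.
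\end{proof}

\section{Corollaries of the Main Theorems}\label{sec.cor}
Let $\tilde c_N(k)$ be the coefficient of $x^{(k+1)^2-N}$ in $Q_{k,k}$. We continue it and $c_N(k)$ to complex $k$ by \eqref{eqn.Q} and \eqref{eqn.main}.

\subsection{The first coefficients}
The coefficient $\tilde c_0(k)$ is the constant in \eqref{eqn.hko}. For $N=1$ and $N=2$, the sum $\sum_{\lambda\vdash N}e_\lambda(k,k)\Pi_\lambda(m,m)$ equals $e_{(1)}m^2$ and $e_{(2)}m^2(m^2-1)$ respectively. For integers $k\ge2$, the next two discrete coefficients are therefore determined by the continuous ones:
\[
\frac{\tilde c_1(k)}{\tilde c_0(k)}=\frac{(k+1)^2}{k^2}\,\frac{c_1(k)}{c_0(k)},\qquad
\frac{\tilde c_2(k)}{\tilde c_0(k)}=\frac{(k+1)(k+2)}{k(k-1)}\,\frac{c_2(k)}{c_0(k)}.
\]

\subsection{Known cases}
The product over primes in \eqref{eqn.Phi} equals $1$ if one alphabet is empty or is a single letter. Consider $M^{(1)}_{1,0}$ and $M^{(1)}_{1,1}$. There this product equals $1$ whenever one of the variables vanishes. So it differs from $1$ by a multiple of the product of all the variables, and this difference contributes nothing at the origin. Expanding $\exp(g[\A,\B])$ gives
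\begin{align*}
Q_{1,0}(x)&=\tfrac12(x+g_1)^2+3g_2,\\
Q_{1,1}(x)&=\tfrac1{12}y^4+2g_2y^2-2g_3y+4g_2^2-20g_4,\qquad y=x+2g_1.
\end{align*}
These agree with the theorems of Fujii \cite{Fujii} and Milinovich \cite{Mil}.

There is also a check at complex exponents. Taking $\B$ to be a single letter gives $\sum_Ne_{(1^N)}(k,1)s^N=(s\zeta(1+s))^{k+1}$. The $k\times1$ rectangle therefore yields the series $\sum_Ne_{(1^N)}(k,1)\,x^{k-N}/\Gamma(k+1-N)$. This is the Selberg--Delange expansion of the local mean of the divisor function $d_{k+1}$ near $e^x$.

\subsection{Negative exponents}
At $k=-1$ we find $\tilde c_0=6/\pi^2$ and $\tilde c_N=0$ for all $N\ge1$. So the formula predicts no logarithmic corrections to $\sum|\zeta'(\rho)|^{-2}\sim3T/\pi^3$.

At $k=-\frac12$ we have $k^2=(k+1)^2$, so the sums over $\lambda$ in $c_N$ and $\tilde c_N$ coincide. The residue of $\G(k,k)$ there is $G(\frac12)^2/2$, while $\G(\frac12,\frac12)=\pi G(\frac12)^2$. Hence
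\[
\operatorname*{Res}_{k=-1/2}c_N(k)=\frac1{2\pi}\,\tilde c_N(-\tfrac12)\qquad\text{for all }N\ge0.
\]
This is the relation that the true moments suggest, since each simple zero on the critical line gives $\int|\zeta|^{2k}dt$ a pole at $k=-\frac12$ with residue $1/|\zeta'(\rho)|$.

\subsection{Dehaye's polynomials}
Theorem~4 of \cite{Dehaye} states that $\vol(\lambda,S_k(\kappa))=\G(k,k)B(k)$ for a polynomial $B$ of degree at most $2(|\kappa|+|\lambda|)$. A remark after its proof asks for a formula in which $\kappa$ and $\lambda$ play symmetric roles. Since $\sch_{S_k(\kappa)}=\sch_{(k^k)/\kappa^t}$, we have $\vol(\lambda,S_k(\kappa))=\langle e^{\pp_1}\sch_\lambda\sch_{\kappa^t},\sch_{(k^k)}\rangle$. The proof of Lemma~\ref{lem.rect} gives $\vol(\nu,(k^k))=\G(k,k)\Pi_\nu(k,k)$, and therefore
\[
B(k)=\sum_\nu\langle\sch_\lambda\sch_{\kappa^t},\sch_\nu\rangle\prod_{\square\in\nu}\frac{k^2-c(\square)^2}{h(\square)}.
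\]
Conjugating $\nu$ exchanges $\kappa$ and $\lambda$. The Littlewood--Richardson coefficients are nonnegative, so $B$ is an even polynomial of degree exactly $2(|\kappa|+|\lambda|)$.

\end{document}
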